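\documentclass[12pt]{amsart}

\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\p}{\partial}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\gi}{g_{\mathrm{in}}}
\newcommand{\go}{g_{\mathrm{out}}}
\newcommand{\Hi}{H_{\mathrm{in}}}
\newcommand{\Ho}{H_{\mathrm{out}}}

\begin{document}

\title[Cones, corners and the Bartnik mass]{Cones, corners, and a short proof
of the equivalence of definitions of the Bartnik mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

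\begin{abstract}
The Bartnik mass of a compact region can be defined using extensions that
continue the region smoothly, or using extensions that are tied to it only by
boundary conditions. McCormick proved that, for outer-minimising boundaries
satisfying a convexity condition, the choice does not affect the mass. We give
a short and self-contained proof of this theorem, in which no differential
equation is solved and no gluing theorem is quoted. The convexity condition
says that a certain cone has positive scalar curvature, and a corner at which
the mean curvature strictly drops can be rounded by a formula that does not
decrease scalar curvature anywhere. Continuity of the mass in the boundary
data follows from the same construction.
\end{abstract}

\maketitle

\section{Introduction}\label{S-intro}

Bartnik \cite{Bartnik-89} proposed to measure the mass of a compact Riemannian
$3$-manifold $(\Omega,\gamma)$ with boundary by taking the infimum of the ADM
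mass over its asymptotically flat extensions of nonnegative scalar curvature.
Some restriction is needed to stop $\Omega$ from being hidden behind a thin
neck, and throughout this article it is that $\p\Omega$ be outer-minimising.
One must also decide how an extension is joined to $\Omega$. The join may be
required to be smooth, or to be a corner at which the two mean curvatures
agree, or only to be a corner across which the mean curvature does not
increase. This gives three masses $\m_1\geq\m_2\geq\m_3$.

McCormick \cite[Theorem 4.1]{Mc} showed that the three coincide if $\Omega$
can be suitably continued a little beyond its boundary, and the metric $g$ and
mean curvature $H>0$ of $\p\Omega$ satisfy
\begin{equation}\label{eq-convex}
 R(g)-2H\Delta_g\Big(\frac1H\Big)-\frac12H^2>0 .
\end{equation}
His plan, which we keep, is to enlarge $\Omega$ slightly, dilate the given
extension slightly, fill the gap with a collar, and smooth the two corners.
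The area gained on the way out protects the outer-minimising condition. In
\cite{Mc} the collar is built from a Schwarzschild profile and a path of
metrics obtained by uniformisation. The corners are treated by Miao's
mollification and global conformal correction \cite{Miao}, which is then
localised by Delay's gluing theorem for non-static metrics \cite{Delay}.

The closest other work is that of Jauregui \cite{J}, who independently proved
$\m_1=\m_2=\m_3$ without \eqref{eq-convex}, for the masses defined by
\emph{strictly} outer-minimising extensions. (See \cite[Section 3.5]{Mc-survey}
for a comparison of the two theorems. We do not remove \eqref{eq-convex}
here.) His proof solves two elliptic boundary value problems on the extension,
deforms the continuation of $\Omega$ to have positive scalar curvature, and
applies the deformation theorem of Brendle, Marques and Neves \cite{BMN}. A
further argument shows that the strict outer-minimising condition survives.

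Much of the work in both proofs is there because smoothing a corner costs some
scalar curvature, which must be restored afterwards or supplied beforehand.
Our main point is that nothing need be lost when the mean curvature drops
strictly. The kink in the metric is a multiple of $|t|$, where $t$ is the
signed distance to the corner. If we mollify this one function, using a kernel
that is monotone on each side of the origin, then every error term is
dominated pointwise by the favourable term. Our second point is that
\eqref{eq-convex} expresses the positivity of the scalar curvature of a cone.
As this is an open condition, it provides all the collars we need, and makes
the corners strict, without any estimates.

Section \ref{S-collar} constructs the collars and Section \ref{S-smoothing}
attaches them. The equivalence of the definitions is deduced in Section
\ref{S-defns}, and continuity in Section \ref{S-cont}.

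We first fix some conventions. Metrics are smooth up to the boundary, $\Sigma$
is a closed surface, $R$ denotes scalar curvature, and mean curvatures are
taken with respect to the normal that points towards infinity. A connected
$3$-manifold is \emph{asymptotically flat} if, outside a compact set, it has
coordinates on the complement of a ball in $\mathbb R^3$ in which the metric
is $\delta_{ij}+O_2(|x|^{-\tau})$ with $\tau>\frac12$, and its scalar
curvature is integrable. Of the ADM mass \cite{ADM,Bartnik-86} we use only
that it is unaffected by changes on a compact set, and that
$\m_{ADM}(M,\lambda^2\gamma)=\lambda\,\m_{ADM}(M,\gamma)$ for constants
$\lambda>0$.

\begin{definition}\label{def-exterior}
Let $M$ be asymptotically flat with compact boundary. A closed surface
\emph{encloses} $\p M$ if it is the frontier
$\fr E=E\cap\overline{M\setminus E}$ of a compact set $E\supset\p M$. The
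boundary is \emph{outer-minimising} if every enclosing surface has area at
least $|\p M|$, and \emph{strictly} so if only $\p M$ gives equality. We call
$M$ an \emph{exterior} if it has nonnegative scalar curvature and
outer-minimising boundary.
\end{definition}

As usual, competitors need not be smooth: in an exterior,
$|\fr E|\geq|\p M|$ for every compact $E\supset\p M$, where area means
Hausdorff measure. One sees this by pushing $\fr E$ slightly off $\p M$ and
using the standard approximation by smooth domains
\cite[Theorem 3.42 and Proposition 3.62]{AFP}.

\subsection*{Summary of main results}

Proposition \ref{prop-corner} rounds a strict corner locally, with no loss of
scalar curvature.

Theorem \ref{thm-defns} is McCormick's equivalence theorem. His assumption
that the continuation of $\Omega$ is not static turns out to be unnecessary.

Theorem \ref{thm-cont} is his continuity theorem for the outer-minimising
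mass, with the $C^{2,\tau}\times C^2$ topology weakened to $C^2\times C^2$.

\section{Construction of conical collars}\label{S-collar}

\emph{Bartnik data} on $\Sigma$ will mean a pair $(g,H)$ consisting of a
metric and a positive function, both smooth. The set of such pairs carries the
$C^2\times C^2$ topology.

Consider a metric $\gamma=N^2dt^2+g_t$ on $[a,b]\times\Sigma$, where $N$ is a
positive function. The leaf $\{t\}\times\Sigma$ has second fundamental form
$A_t=\dot g_t/(2N)$ and mean curvature $H_t=\tr_{g_t}A_t$, where a dot denotes
$\p_t$. The Gauss equation and the variation of mean curvature give the
familiar identity
\begin{equation}\label{eq-R}
 R(\gamma)=R(g_t)-\frac2N\Delta_{g_t}N-\frac2N\dot H_t-H_t^2-|A_t|^2 .
\end{equation}

\begin{definition}
Such a manifold is a \emph{collar} if $R(\gamma)\geq0$ and $H_t>0$ for all
$t\in[a,b]$. Its \emph{inner data} are $(g_a,H_a)$ and its \emph{outer data}
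are $(g_b,H_b)$.
\end{definition}

\begin{lemma}\label{lem-collar}
Suppose that $(g,H)$ satisfies \eqref{eq-convex}, and let $\lambda>1$. Then
$(g,H)$ has an open neighbourhood $\cU_\lambda$ with the following property.
For any $(\gi,\Hi)$ and $(\go,\Ho)$ in $\cU_\lambda$, there is a collar with
inner data $(\gi,\Hi)$ and outer data $(\lambda^2\go,\widehat H)$, where
$\widehat H>\Ho/\lambda$.
\end{lemma}

\begin{proof}
On $[1,\lambda]\times\Sigma$ consider the cone
\[
 \gamma_c=4H^{-2}dt^2+t^2g .
\]
Its leaves are umbilic, with $H_t=H/t>0$ and $|A_t|^2=H^2/(2t^2)$. Since
$-2\dot H_t/N=H_t^2$, equation \eqref{eq-R} reads
\[
 R(\gamma_c)=t^{-2}\Big(R(g)-2H\Delta_g\Big(\frac1H\Big)-\frac12H^2\Big)>0 .
\]
Fix a smooth function $\chi:[1,\lambda]\to[0,1]$ equal to $0$ near $1$ and to
$1$ near $\lambda$, and put
\[
 \gamma=4\big((1-\chi)\Hi+\chi\Ho\big)^{-2}dt^2
        +t^2\big((1-\chi)\gi+\chi\go\big).
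\]
As both sets of data tend to $(g,H)$, this metric tends to $\gamma_c$ in
$C^2$. It therefore defines a collar whenever both lie in a small enough open
neighbourhood $\cU_\lambda$. It is a cone near each end, so its inner data are
$(\gi,\Hi)$ and its outer data are $(\lambda^2\go,\Ho/\lambda)$. To obtain the
strict inequality, use $(\go,\Ho+\eta)$ in place of $(\go,\Ho)$, with $\eta>0$
so small that this pair is still in $\cU_\lambda$.
\end{proof}

The cone is what the collar metric of \cite[Section 2]{Mc} becomes when its
mass parameter is zero and its path of metrics is constant. That metric comes
from work of McCormick and Miao \cite{MM}, following Mantoulidis and Schoen
\cite{MS}.

\section{Rounding corners locally}\label{S-smoothing}

Suppose that two Riemannian manifolds are joined along isometric compact
boundary pieces, identified with $\Sigma$. Gaussian coordinates on the two
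sides give the union a smooth structure, in which the metric near $\Sigma$ is
$\gamma=dt^2+g_t$. The family $g_t$ is continuous, and is smooth for $t\leq0$
and for $t\geq0$. We say that $\gamma$ has a \emph{corner} along $\Sigma$, and
write $H_-$ and $H_+$ for the mean curvatures of $\Sigma$ with respect to
$\p_t$, computed from $t\leq0$ and $t\geq0$ respectively.

\begin{prop}\label{prop-corner}
Let $\gamma$ have a corner along $\Sigma$ with $H_->H_+$. For all small
$\delta>0$ there is a smooth metric $\tilde\gamma$ such that
\begin{enumerate}[(i)]
 \item $\tilde\gamma=\gamma$ outside the $\delta$-neighbourhood of $\Sigma$;
 \item $|\tilde\gamma-\gamma|_\gamma=O(\delta)$ uniformly;
 \item $R(\tilde\gamma)\geq R(\gamma)$ at every point not on $\Sigma$.
\end{enumerate}
In particular, if $R(\gamma)\geq0$ on both sides, then by continuity
$R(\tilde\gamma)\geq0$ everywhere.
\end{prop}

\begin{proof}
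Extend the two halves of $g_t$ across $t=0$, in any way, to smooth families
$g^-_t$ and $g^+_t$ of symmetric tensors. They agree at $t=0$, so
$g^-_t-g^+_t=2tk_t$ for a smooth family $k_t$. Thus
\[
 g_t=\tfrac12(g^-_t+g^+_t)-|t|\,k_t,
 \qquad \tr_{g_0}k_0=H_--H_+>0 .
\]
Choose a smooth even function $\rho\geq0$ that is supported in
$[-\delta,\delta]$, is nonincreasing on $[0,\infty)$, and has
$\int_0^\infty\rho=1$. Set
\[
 f(t)=\int_{|t|}^\infty(u-|t|)\,\rho(u)\,du .
\]
This vanishes for $|t|\geq\delta$. The function $|t|+f(t)$ is smooth, because
it is a primitive of $\int_0^t\rho$. For $t\neq0$ we have $\ddot f=\rho$ and
$|\dot f|=\int_{|t|}^\infty\rho$, and hence
\begin{equation}\label{eq-f}
 0\leq f\leq\delta|\dot f|,\qquad |\dot f|\leq1,\qquad
 |\dot f|\leq\delta\rho .
\end{equation}
The last inequality is where the monotonicity of $\rho$ is used. Now define
\[
 \tilde\gamma=dt^2+\tilde g_t,\qquad
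 \tilde g_t=g_t-f(t)k_t=\tfrac12(g^-_t+g^+_t)-\big(|t|+f(t)\big)k_t .
\]
This tensor is smooth and satisfies (i) and (ii), so it is a metric for small
$\delta$.

It remains to check (iii) for $0<|t|\leq\delta$. In what follows, all
constants are independent of $\delta$. When $N=1$, equation \eqref{eq-R}
becomes
\begin{equation}\label{eq-R1}
 R(\gamma)=R(g_t)-\tr_{g_t}\ddot g_t+\tfrac34|\dot g_t|_{g_t}^2
           -\tfrac14(\tr_{g_t}\dot g_t)^2 .
\end{equation}
By \eqref{eq-f}, at each such $t$ we have, in $C^2(\Sigma)$,
\[
 \tilde g_t=g_t+O(|\dot f|),\qquad
 \p_t\tilde g_t=\dot g_t+O(|\dot f|),\qquad
 \p_t^2\tilde g_t=\ddot g_t-\rho k_t+O(|\dot f|).
\]
Every term here is uniformly bounded except $\rho k_t$, which enters
\eqref{eq-R1} linearly. Also $\tr_{\tilde g_t}k_t\geq c>0$ for
$|t|\leq\delta$ once $\delta$ is small. Applying \eqref{eq-R1} to both metrics
and using \eqref{eq-f} again, we find
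\[
 R(\tilde\gamma)-R(\gamma)=\rho\,\tr_{\tilde g_t}k_t+O(|\dot f|)
 \geq(c-C\delta)\rho ,
\]
which is nonnegative for $\delta\leq c/C$.
\end{proof}

\begin{remark}
Smoothing results for such corners go back to Gromov and Lawson \cite{GL}; see
also \cite{Miao,BMN,BH,RW}. They typically allow some loss of scalar curvature
or assume a strict lower bound for it. Mollification in the normal direction
is taken from Miao \cite{Miao}, and perturbation by a function of the distance
times the tensor $k$ from Brendle, Marques and Neves \cite{BMN}. The use of a
function dominated by its own derivative is also familiar, for instance from
\cite[Lemma 2.3]{MS} and \cite[Section 3]{J}. We have not seen these combined
to give (iii).
\end{remark}

Next we attach a collar to an exterior. As in \cite{Mc}, the growth of area
along the collar leaves room for the small change made at the corner.

\begin{thm}\label{thm-attach}
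Let $\cC=[a,b]\times\Sigma$ be a collar with outer data $(g_b,H_b)$. Let $M$
be an exterior whose boundary is $(\Sigma,g_b)$ and has mean curvature
strictly less than $H_b$. Then $X=\cC\cup M$ has a smooth metric that agrees
with the given ones near $\p X=\{a\}\times\Sigma$ and outside a compact set,
and that makes $X$ an exterior with strictly outer-minimising boundary.
\end{thm}

\begin{proof}
Let $\gamma$ be the given metric on $X$, which has a corner along
$\{b\}\times\Sigma$. Define a weight $\theta$ on $X$ by
\[
 \theta=\frac{dA_{g_a}}{dA_{g_t}}\quad\text{on }\cC,\qquad
 \theta=\theta_*:=\max_\Sigma\frac{dA_{g_a}}{dA_{g_b}}
 \quad\text{on }X\setminus\cC .
\]
Since $\p_t\,dA_{g_t}=NH_t\,dA_{g_t}>0$, the weight equals $1$ on $\p X$ and
has supremum less than $1$ outside any neighbourhood of $\p X$. For small
$\delta$, Proposition \ref{prop-corner} therefore gives a smooth metric
$\tilde\gamma$ with $R(\tilde\gamma)\geq0$, equal to $\gamma$ near $\p X$ and
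outside a compact set, such that
\begin{equation}\label{eq-room}
 \tilde\gamma>\theta\gamma\qquad\text{on }X\setminus\p X .
\end{equation}

Let $S=\fr E$ be a surface enclosing $\p X$, and let $D\subset\Sigma$ be the
image of $S\cap\cC$ under the projection $(\cC,\gamma)\to(\Sigma,g_a)$. The
fibres of this projection are orthogonal to the leaves, so its Jacobian on any
$2$-plane is at most $\theta$. Hence
\begin{equation}\label{eq-in}
 \int_{S\cap\cC}\theta\,dA_\gamma\geq|D|_{g_a}.
\end{equation}
If $x\notin D$, then the segment $[a,b]\times\{x\}$ starts in $E$ and misses
$\fr E$, so it lies in the interior of $E$ relative to $X$. The frontier in
$M$ of $(E\cap M)\cup\p M$ is thus contained in
$(S\setminus\cC)\cup(\{b\}\times D)$. As $\p M$ is outer-minimising, we get
$|S\setminus\cC|_\gamma+|D|_{g_b}\geq|\Sigma|_{g_b}$, and so
\begin{equation}\label{eq-out}
 \int_{S\setminus\cC}\theta\,dA_\gamma
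 \geq\theta_*|\Sigma\setminus D|_{g_b}\geq|\Sigma\setminus D|_{g_a}.
\end{equation}
Together, \eqref{eq-room}, \eqref{eq-in} and \eqref{eq-out} give
\[
 |S|_{\tilde\gamma}\geq\int_S\theta\,dA_\gamma\geq|\Sigma|_{g_a}
 =|\p X|_{\tilde\gamma}.
\]
If equality holds throughout, then $S\subset\p X$ by \eqref{eq-room}, and so
$S=\p X$.
\end{proof}

\section{Equivalence of the three definitions}\label{S-defns}

Let $(\Omega,\gamma)$ be a compact $3$-manifold of nonnegative scalar
curvature whose boundary $\Sigma$ has Bartnik data $(g,H)$. If each extension
is identified with its part outside $\Omega$, the three classes of \cite{Mc}
are as follows.
\begin{enumerate}[1.]
 \item $\cA_1(\Omega,\gamma)$ consists of the exteriors with boundary
 $(\Sigma,g)$ whose union with $\Omega$ is a smooth Riemannian manifold.
 \item $\cA_2(g,H)$ consists of the exteriors with boundary $(\Sigma,g)$ and
 boundary mean curvature equal to $H$.
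 \item $\cA_3(g,H)$ consists of the exteriors with boundary $(\Sigma,g)$ and
 boundary mean curvature at most $H$.
\end{enumerate}
The last two make sense for arbitrary Bartnik data. Let $\m_i$ be the infimum
of the ADM mass over $\cA_i$, taken in the extended reals with
$\inf\emptyset=+\infty$. The classes are nested, so $\m_1\geq\m_2\geq\m_3$.

The preceding sections allow an extension to be transferred to nearby data.

\begin{lemma}\label{lem-transfer}
Suppose that $(g,H)$ satisfies \eqref{eq-convex}, let $\lambda>1$, and let
$(\gi,\Hi)$ and $(\go,\Ho)$ lie in $\cU_\lambda$. For every
$M\in\cA_3(\go,\Ho)$ there is an $M'\in\cA_2(\gi,\Hi)$ with
$\m_{ADM}(M')=\lambda\,\m_{ADM}(M)$.
\end{lemma}

\begin{proof}
Multiply the metric of $M$ by $\lambda^2$. The result is an exterior of mass
$\lambda\,\m_{ADM}(M)$, with boundary metric $\lambda^2\go$ and boundary mean
curvature at most $\Ho/\lambda$. Use Theorem \ref{thm-attach} to attach to it
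the collar of Lemma \ref{lem-collar}.
\end{proof}

\begin{thm}\label{thm-defns}
Let $(\Omega,\gamma)$ be a compact $3$-manifold of nonnegative scalar
curvature whose boundary $\Sigma$ has Bartnik data $(g,H)$. Suppose that
\begin{enumerate}[(i)]
 \item $(\Omega,\gamma)$ embeds isometrically in the interior of a smooth
 $3$-manifold $(\Omega_o,\gamma_o)$ of nonnegative scalar curvature;
 \item $(g,H)$ satisfies \eqref{eq-convex}.
\end{enumerate}
Then
\[
 \m_1(\Omega,\gamma)=\m_2(g,H)=\m_3(g,H).
\]
\end{thm}

\begin{proof}
It suffices to show that $\m_1\leq\m_{ADM}(M)$ for every $M\in\cA_3(g,H)$. Fix
such an $M$ and a number $\lambda>1$.

Just outside $\Omega$, write $\gamma_o=dt^2+g_t$, where $t$ is the distance
from $\Omega$. The data $(g_t,H_t)$ of the leaves converge smoothly to $(g,H)$
as $t\to0$. We may therefore choose $s\in(0,1)$ so small that
$\cC=([0,s]\times\Sigma,\gamma_o)$ is a collar and
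$(g_s,(1-s)H_s)\in\cU_\lambda$.

Lemma \ref{lem-transfer} gives an exterior $M'$ of mass
$\lambda\,\m_{ADM}(M)$, with boundary metric $g_s$ and boundary mean curvature
$(1-s)H_s<H_s$. Attach $\cC$ to $M'$ by Theorem \ref{thm-attach}. The
resulting exterior has the same mass as $M'$. Its metric equals $\gamma_o$
near $\Sigma$, so it joins $\Omega$ smoothly and belongs to
$\cA_1(\Omega,\gamma)$. Hence $\m_1\leq\lambda\,\m_{ADM}(M)$, and we let
$\lambda\to1$.
\end{proof}

\begin{remark}
The boundary of the extension just constructed is strictly outer-minimising,
whether or not $\p M$ was. Under the hypotheses of Theorem \ref{thm-defns},
the three masses defined with the strict condition, as in \cite{J}, therefore
have this same value.
\end{remark}

\section{Continuity in the boundary data}\label{S-cont}

Lemma \ref{lem-transfer} can be applied with its two sets of data in either
order. This gives continuity (cf.\ \cite[Theorem 5.1]{Mc}) with no need for a
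preliminary bound on the mass.

\begin{thm}\label{thm-cont}
Let $(g,H)$ be Bartnik data satisfying \eqref{eq-convex}. Then
$\m_2(g,H)=\m_3(g,H)$, and both $\m_2$ and $\m_3$ are continuous at $(g,H)$ in
the $C^2\times C^2$ topology.
\end{thm}

\begin{proof}
Let $\lambda>1$. For any two sets of data in $\cU_\lambda$, Lemma
\ref{lem-transfer} gives
\[
 \m_3(\gi,\Hi)\leq\m_2(\gi,\Hi)\leq\lambda\,\m_3(\go,\Ho)
 \leq\lambda\,\m_2(\go,\Ho).
\]
Taking both to be $(g,H)$ and letting $\lambda\to1$ proves the first claim.
Taking each in turn to be $(g,H)$ shows that
\[
 \lambda^{-1}\m_i(g,H)\leq\m_i\leq\lambda\,\m_i(g,H)
 \qquad\text{on }\cU_\lambda,\quad i=2,3 .
\]
Since $\lambda>1$ was arbitrary, the second claim follows.
\end{proof}

\end{document}
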